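\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}[1]{\mathbb S^{#1}}
\newcommand{\T}{\mathbb T}
\newcommand{\FG}[1]{\mathbf F(#1)}
\newcommand{\Susp}{\mathbf\Sigma}
\newcommand{\unitt}{\mathbf 1}
\newcommand{\base}{\mathsf{base}}
\newcommand{\inc}{\mathsf{in}}
\newcommand{\glue}{\mathsf{glue}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\defeq}{:\equiv}
\newcommand{\trunc}[2]{\lVert #2\rVert_{#1}}
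\newcommand{\brck}[1]{\lVert #1\rVert}
\newcommand{\Spc}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Spheres Need Not Be $\infty$-Truncated]{Spheres Need Not Be $\infty$-Truncated\\ in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A type in homotopy type theory (HoTT) is \emph{$\infty$-truncated}, or \emph{hypercomplete}, if maps into it cannot distinguish an $\infty$-connected type from a point.
Every $n$-type has this property, and it is a recorded open problem to prove it for the spheres.
We show that this is impossible for every sphere of dimension at least two, even with excluded middle and the axiom of choice.
In our model of these axioms, a cell complex is $\infty$-truncated only if each of its components is an $n$-type for some $n$, and the free higher group on a cell complex is $\infty$-truncated only if it is a set.
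The method gives a characterisation in every Grothendieck $\infty$-topos: an object stays hypercomplete under all inverse image functors if and only if it is a union of truncated subobjects.
We also construct a model containing a finite-dimensional semisimplicial set whose realisation is $\infty$-connected but not contractible.
\end{abstract}

\maketitle

\section{Introduction}

In \emph{homotopy type theory} (HoTT), we often study a type $X$ through its truncations $\trunc nX$, that is, one homotopy group at a time.
Classically, nothing is lost in this way.
In type theory, the corresponding statement is \emph{Whitehead's principle}, which is known to be unprovable~\cite[Chp~8.8]{hott-book}.
It is therefore important to know for which types it can be used anyway.

\begin{definition}\label{def:main}
A type $D$ is \emph{$\infty$-connected} if $\trunc nD$ is contractible for every $n$.
A type $X$ is \emph{$\infty$-truncated}, or \emph{hypercomplete}, if the inclusion of constant functions $X\to(D\to X)$ is an equivalence for every $\infty$-connected $D$.
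\end{definition}

Whitehead's principle says that all types are $\infty$-truncated.
Free higher groups illustrate what is at stake.
Kraus and Altenkirch~\cite{KA} asked whether the free $\infty$-group $\FG A\simeq\Omega\Susp(A+\unitt)$ on a set $A$ is a set.
They proved that $\trunc1{\FG A}$ is a set, expected their method to extend to further truncations, and suspected that the full statement might be independent of HoTT.
Even if all truncations of a type are known to be sets, something remains to be shown, and this remainder is exactly that the type is $\infty$-truncated.
For $\FG A$, W\"arn~\cite{warn} has since answered the question positively by describing the path spaces of pushouts directly.

One would like to have a general reason why types of this kind are $\infty$-truncated.
They are assembled from cells, and cell complexes are precisely the spaces to which Whitehead's classical theorem applies.
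The first case beyond sets is $\FG{\Sn1}\simeq\Omega(\Sn1\vee\Sn2)$, and it leads to a question from the HoTT community's list of open problems~\cite{open}:

\begin{question}\label{q:main}
Are the spheres $\Sn n$ $\infty$-truncated?
\end{question}

The usual countermodel to Whitehead's principle, parametrised spectra, gives no reason for doubt, since all spheres are $\infty$-truncated in it (see~\cite{hoyois}).

We show that a positive answer cannot be proved for any $n\geq2$, and we settle the question for all other cell complexes at the same time.
Let us call a type \emph{locally truncated} if each of its components is merely an $n$-type for some $n$.
It is easy to prove in HoTT that such types are $\infty$-truncated (Lemma~\ref{lem:loctrunc}).
Our main result says that, for cell complexes, nothing more can be proved.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
There is a Grothendieck $\infty$-topos in which excluded middle and the axiom of choice hold, and in which a cell complex is $\infty$-truncated if and only if it is locally truncated.
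In this model, no sphere $\Sn n$ with $n\geq2$ is $\infty$-truncated.
\end{restatable}

Since all types are $\infty$-truncated in the model of spaces, Question~\ref{q:main} is independent of HoTT, with or without the classical axioms.
For free higher groups we get a dichotomy: in our model, the free higher group on a cell complex is either a set or not $\infty$-truncated at all (Corollary~\ref{cor:free}).

The phenomenon is not tied to cell structures.
Pushouts, identity types, sequential colimits and truncations are preserved by inverse image functors between $\infty$-toposes.
If a type is built with these operations and is provably $\infty$-truncated, then it remains so after any such change of topos.
We determine all objects with this property.

\begin{restatable}{theorem}{generalthm}\label{thm:general}
Let $X$ be an object of a Grothendieck $\infty$-topos $\E$.
Then $f^*X$ is hypercomplete for every geometric morphism $f:\F\to\E$ if and only if $X$ is locally truncated.
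\end{restatable}

This leaves one hope for the strategy of treating one homotopy group at a time.
The non-recursive approximations of~\cite{KA} have finitely many families of cells, and both the cells and their boundaries are described by sets.
Vanishing of all homotopy groups might be sufficient for types of this special shape.
It is not, even if all the sets have decidable equality.

\begin{restatable}{theorem}{setthm}\label{thm:sets}
There is a Grothendieck $\infty$-topos containing a $6$-dimensional semisimplicial set, whose sets of simplices are subobjects of $\N$, and whose realisation is $\infty$-connected but not contractible.
\end{restatable}

The idea behind the first two theorems is the following.
Given a sequence $t_0,t_1,\ldots$ of points of the circle and elements of all higher homotopy groups of $X$, we write down an infinite product of loops in $X$.
If $X$ is $\infty$-truncated, this product has a value.
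If the sequence is \emph{generic}, the value can depend on only finitely many $t_i$, and this forces almost all factors to be trivial.
Generic sequences are incompatible with choice, so a second construction is needed to move the counterexample into a classical model.

\paragraph*{Setting}
We consider the type theory of the book~\cite{hott-book}, and write $(a:A)\to B(a)$ for dependent function types.
By the \emph{axiom of choice} we mean the strong form
\[
 \big((i:I)\to\brck{Y(i)}\big)\to\brck{(i:I)\to Y(i)},
\]
where $I$ is a set and the $Y(i)$ are arbitrary types.
It implies excluded middle~\cite[Thm~10.1.14]{hott-book}.
A \emph{cell complex} is the colimit of a sequence $\mathbf 0=X_{-1}\to X_0\to X_1\to\cdots$, where $X_n$ is the pushout of a span $A_n\leftarrow A_n\times\Sn{n-1}\to X_{n-1}$ whose left leg is the projection, and each $A_n$ is a set.

\emph{Topos} means Grothendieck $\infty$-topos~\cite{HTT}, and $\Spc$ is the topos of spaces.
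We use the standard interpretation of HoTT in toposes~\cite{shulman,LS}, over ZFC with enough inaccessible cardinals, and all unprovability statements are obtained through it.
The first universe is taken large enough to contain the counterexamples that we construct.

\paragraph*{Outline}
Section~\ref{sec:internal} takes place in type theory and constructs the infinite products.
Section~\ref{sec:models} is about models and contains the proofs of Theorems~\ref{thm:general} and~\ref{thm:main}.
There we also show that Whitehead's principle does not make a sphere the limit of its truncations.
Theorem~\ref{thm:sets} is proved in Section~\ref{sec:sets}.
In Section~\ref{sec:conclusions}, we discuss related work and remaining questions.

\section{$\infty$-Truncated Types}\label{sec:internal}

\subsection{First Properties}

Formally, $X$ is locally truncated if
\[
 (x:X)\to\brck{\Sigma(n:\N).\,\mathsf{isContr}(\Omega^{n+1}(X,x))}.
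\]
By~\cite[Thm~7.2.9]{hott-book}, $\Omega^{n+1}(X,x)$ is contractible exactly if the component of $x$ is an $n$-type.

\begin{lemma}\label{lem:loctrunc}
Every locally truncated type is $\infty$-truncated.
\end{lemma}
\begin{proof}
Let $X$ be locally truncated and $D$ be $\infty$-connected.
The goal is a proposition, so we may assume a point $d:D$.
Evaluation at $d$ is a retraction of $X\to(D\to X)$, and it suffices to show that its fibres are contractible.
The fibre over $x$ is the type of pointed maps $(D,d)\to_\bullet(X,x)$.
Its contractibility is again a proposition, so we may assume that the component of $x$ is an $n$-type.
Pointed maps from $D$ factor uniquely through this component.
They form a contractible type because $D$ is $n$-connected.
\end{proof}

In a topos, the displayed formula says that $X$ is the union of its truncated subobjects.
This property is preserved by inverse image functors, since these preserve subobjects, unions and truncated objects.

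\subsection{Infinite Products of Loops}\label{subsec:products}

We present the spheres by $\Sn{n+1}\simeq\Sn1\wedge\Sn n$.
We write $\star$ for their base points, except that the base point of the first smash factor is called $\base$.
Fix a sequence $t:\N\to\Sn1$.

\begin{definition}
The type $D_t$ is the higher inductive type with constructors
\begin{align*}
 &\inc:(n:\N)\to\Sn n\to D_t,\\
 &\glue:(n:\N)\to(z:\Sn n)\to\inc_n(z)=\inc_{n+1}(t_n\wedge z).
\end{align*}
Its base point is $\inc_0(\star)$.
\end{definition}

\begin{lemma}\label{lem:Dconn}
The type $D_t$ is $\infty$-connected.
\end{lemma}
\begin{proof}
It is the colimit of a sequence $\Sn0\to\Sn1\to\cdots$.
Truncations commute with sequential colimits~\cite{SDR}, and $\trunc k{\Sn n}$ is contractible for $n>k$.
\end{proof}

Each map in this sequence is merely constant, as each $t_n$ is merely equal to $\base$.
Without choice, however, we cannot pick all these equalities at once.

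Now let $(X,x)$ be a pointed type, and let $a_n:\Sn n\to_\bullet\Omega X$ be given for every $n$.
We define $g_{t,a}:D_t\to X$ by sending every $\inc_n(z)$ to $x$, and $\glue_n(z)$ to the loop $a_n(z)$.
This is modelled on the classical construction of phantom maps out of a telescope~\cite{GM}.
We call $g_{t,a}$ \emph{constant} if it is homotopic to the constant function with value $x$.
By Lemma~\ref{lem:Dconn}, this is the case if $X$ is $\infty$-truncated.

Let $z_0$ be the point of $\Sn0$ which is not the base point, and set
\[
 z_{n+1}\defeq t_n\wedge z_n:\Sn{n+1},\qquad b_n\defeq a_n(z_n):\Omega X.
\]
Thus $z_n$ and $b_n$ depend only on $t_0,\ldots,t_{n-1}$.
An equality $t_n=\base$ makes all of $b_{n+1},b_{n+2},\ldots$ trivial.
The following lemma can therefore be read as saying that the product $b_0\cdot b_1\cdot b_2\cdots$ has a value.

\begin{lemma}\label{lem:product}
If $g_{t,a}$ is constant, then we have a loop $y:\Omega X$ and, for every $n$, a function
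\begin{equation}\label{eq:product}
 (t_n=\base)\to(y=b_0\cdot b_1\cdots b_n).
\end{equation}
\end{lemma}
\begin{proof}
Given $H:(d:D_t)\to g_{t,a}(d)=x$, we define $y_n:\Sn n\to\Omega X$ by $y_n(z)\defeq H(\inc_n(z))$.
Naturality of $H$ along $\glue_n(z)$ gives
\[
 y_n(z)=a_n(z)\cdot y_{n+1}(t_n\wedge z).
\]
Taking $z$ to be $\star$, we get $y_n(\star)=y_{n+1}(\star)$.
Taking $z$ to be $z_0,\ldots,z_n$ in turn, we get
\[
 y_0(z_0)=b_0\cdots b_n\cdot y_{n+1}(z_{n+1}).
\]
If $t_n=\base$, then $z_{n+1}=\star$, and the last factor equals $y_0(\star)$.
Hence we can take $y\defeq y_0(z_0)\cdot y_0(\star)^{-1}$.
\end{proof}

\section{$\infty$-Truncated Types in Higher Toposes}\label{sec:models}

From now on, we work externally.
We write $\Delta K$ for the constant object on a space $K$, omitting $\Delta$ for spheres and for the tori $\T^n=(\Sn1)^n$.
We write $\Gamma$ for global sections.

We use the following standard facts from~\cite{HTT}.
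Filtered colimits in a topos commute with finite limits.
Inverse image functors commute with truncations of objects and of maps, so they preserve $n$-connected maps, and conservative ones also reflect them.
The hypercomplete objects of $\E$ form a topos $\E^\wedge$, which is closed under limits in $\E$.
The reflection $\E\to\E^\wedge$ is an inverse image functor that inverts exactly the $\infty$-connected maps~\cite[Sec~6.5.2]{HTT}.

\subsection{Adjoining a generic sequence}

Consider a tower of toposes $\cdots\to\E_1\to\E_0$, with geometric morphisms $q_{mn}:\E_m\to\E_n$ for $m\geq n$.
By~\cite[Thm~6.3.3.1]{HTT}, it has a limit $\F$, whose underlying $\infty$-category is the limit along the direct image functors.
An object $Y$ of $\F$ is thus a sequence of objects $Y_n\in\E_n$ with equivalences $Y_n\simeq(q_{n+1,n})_*Y_{n+1}$.
The projection $r_n:\F\to\E_n$ has direct image $Y\mapsto Y_n$.
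From $\Map(Y,Y')\simeq\lim_n\Map(Y_n,Y'_n)\simeq\lim_n\Map(r_n^*Y_n,Y')$, we obtain
\begin{equation}\label{eq:approx}
 Y\simeq\colim_n r_n^*Y_n .
\end{equation}

We need two instances of this construction.
\begin{enumerate}
\item For objects $A_0,A_1,\ldots$ of $\E$, let $\E\langle A\rangle$ be the limit of the slices $\E_{/A_0\times\cdots\times A_{n-1}}$.
By the universal property of slices~\cite[Sec~6.3.5]{HTT}, a lift of a geometric morphism $f:\mathcal G\to\E$ to $\E\langle A\rangle$ is the same as a sequence of global points of the objects $f^*A_n$.
The identity of $\E\langle A\rangle$ corresponds to the \emph{generic sequence}.
\item Let $J$ be a finite poset or the $\infty$-groupoid $\Sn1$, and let $|J|$ be its classifying space.
We write $\E[J]$ for the limit of the toposes $\Fun(J^n,\E)$, where the direct image functors take the limit over the last variable.
\end{enumerate}
Since $\Fun(\T^n,\E)\simeq\E_{/\T^n}$, the topos $\E[\Sn1]$ is an instance of both.
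It contains a generic sequence $t$ of points of the circle.

The next lemma says that an element of an old object depends, locally, on only finitely many of the new variables.

\begin{lemma}\label{lem:finite}
Let $p:\E[J]\to\E$ be the projection.
Then $p_*$ preserves filtered colimits, and for every $L\in\E$, the canonical map
\[
 \colim_m L^{|J|^m}\to p_*p^*L
\]
is an equivalence.
For $J=\Sn1$, its $m$-th component is adjoint to evaluation at $(t_0,\ldots,t_{m-1})$.
\end{lemma}
\begin{proof}
The functors $(q_{mn})_*$ are finite limits, so they preserve filtered colimits.
Filtered colimits in $\E[J]$ are therefore computed levelwise, which gives the first claim.
Let $L_m$ be the constant diagram on $J^m$ with value $L$.
For the same reason, the objects
\begin{equation}\label{eq:levels}
 \widehat L_n=\colim_{m\geq n}\,(q_{mn})_*L_m
\end{equation}
form an object $\widehat L$ of $\E[J]$.
The diagonal is cofinal in the poset of pairs $n\leq m$, so we have, naturally in $Y$,
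\[
 \Map(\widehat L,Y)\simeq\lim_{n\leq m}\Map((q_{mn})_*L_m,Y_n)\simeq\lim_n\Map(L_n,Y_n)\simeq\Map(L,Y_0).
\]
Hence $\widehat L\simeq p^*L$, and the unit $L_n\to(r_n)_*r_n^*L_n\simeq\widehat L_n$ is the inclusion of the first term of~\eqref{eq:levels}.
Applying $(q_{n0})_*$ to these units gives the remaining claims.
\end{proof}

\subsection{Objects that stay hypercomplete}

As a function of $t_0,\ldots,t_{n-1}$, the point $z_n$ of Section~\ref{subsec:products} is the map $\T^n\to\Sn n$ which collapses a product to a smash product.
We recall that it loses no information about loop spaces.

\begin{lemma}\label{lem:collapse}
Let $M$ be a pointed space, $n\geq1$, and $a\in\pi_n(\Omega M)$.
If the composite of $a$ with the collapse map $z_n:\T^n\to\Sn n$ is null-homotopic, then $a=0$.
\end{lemma}
\begin{proof}
A pointed map which is freely null-homotopic is null as a pointed map.
So the adjoint $\Susp\T^n\to\Susp\Sn n\to M$ is null.
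For pointed spaces $A$ and $B$, the map $\Susp(A\times B)\to\Susp(A\wedge B)$ has a section.
By induction, so does $\Susp z_n$.
\end{proof}

We can now combine Lemmas~\ref{lem:product} and~\ref{lem:finite}.

\begin{proposition}\label{prop:key}
Let $(X,x)$ be a pointed object of a topos $\E$, with pointed maps $a_n:\Sn n\to\Omega X$ for $n\in\N$.
Let $t$ be the generic sequence in $\E[\Sn1]$, and assume that $g_{t,a}:D_t\to p^*X$ is constant.
Then there are objects $W_0,W_1,\ldots$ which cover the terminal object of $\E$, such that $a_n$ is null over $W_m$ whenever $n>m$.
\end{proposition}
\begin{proof}
Write $L=\Omega X$.
Lemma~\ref{lem:product} gives a global point $y$ of $p^*L$.
By Lemma~\ref{lem:finite}, we can view it as a global point of $\colim_m L^{\T^m}$.
Let $W_m$ be the pullback of $L^{\T^m}$ along this point.
Colimits are universal, so $\colim_mW_m\simeq\unitt$, and the $W_m$ form a cover.
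By construction, there is a map $h:W_m\times\T^m\to L$ such that
\begin{equation}\label{eq:support}
 y=h(t_0,\ldots,t_{m-1})\qquad\text{over }p^*W_m .
\end{equation}

Fix $m$, and let $M$ be the pointed space $\Map(W_m,X)$.
Consider the groups
\[
 G_n=\pi_0\Map(W_m\times\T^n,L)\cong[\T^n,\Omega M].
\]
The projections of tori induce homomorphisms $G_n\to G_{n+1}$, which we leave implicit.
We have elements $h\in G_m$ and $b_n=a_n\circ z_n\in G_n$.

For $n\geq m$, let $s_n:\E_{/\T^n}\to\E[\Sn1]$ be the morphism over $\E$ which classifies the $n$ coordinates of $\T^n$, followed by $\base,\base,\ldots$.
The function~\eqref{eq:product} is a morphism between two path objects, and $s_n^*$ preserves path objects.
After applying $s_n^*$, the domain has a global point, because $s_n^*t_n=\base$.
Together with~\eqref{eq:support}, this shows that
\[
 h=b_0\cdots b_n\quad\text{in }G_n,\qquad\text{for all }n\geq m.
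\]
If $n>m$, we compare the equations for $n-1$ and $n$, and find that $b_n$ is trivial in $G_n$.
By Lemma~\ref{lem:collapse}, the class of $a_n$ in $\pi_n(\Omega M)$ is zero.
\end{proof}

If $X$ is a space, we can simply choose each $a_n$ to be nontrivial whenever possible.
In a general topos there may be too few global elements for this, so we take the $a_n$ to be generic as well.

\generalthm*
\begin{proof}
If $X$ is locally truncated, then so is $f^*X$, and Lemma~\ref{lem:loctrunc} applies.

For the converse, we pass to the slice over $X$.
This preserves the hypothesis and gives the pullback of $X$ a generic point $x$.
Keeping the names $\E$ and $X$, we have to cover the terminal object by subobjects $V$ over each of which some $\Omega^k(X,x)$ is contractible.

Let $A_n=\Omega^{n+1}(X,x)$, the object of pointed maps $\Sn n\to\Omega X$, and let $a$ be the generic sequence in $\E'=\E\langle A\rangle$.
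By hypothesis, the image of $X$ in $\E'[\Sn1]$ is hypercomplete, so $g_{t,a}$ is constant.
We apply Proposition~\ref{prop:key} to $\E'$ and set $U_m=\brck{W_m}$.
These subterminal objects cover $\unitt$, and
\begin{equation}\label{eq:Um}
 U_m\leq\brck{a_n=\star}\qquad\text{for }n>m.
\end{equation}
The direct image $U_{m,N}=(r_N)_*U_m$ is a subobject of $A_0\times\cdots\times A_{N-1}$.
By~\eqref{eq:approx}, $U_m$ is the union of the objects $r_N^*U_{m,N}$.
Let $V_{m,N}$ be the fibre of $U_{m,N}$ over $(\star,\ldots,\star)$, a subterminal object of $\E$.
It is the pullback of $r_N^*U_{m,N}$ along the section $\E\to\E'$ which classifies $(\star,\star,\ldots)$.
Hence the $V_{m,N}$ cover the terminal object of $\E$.

Fix $V=V_{m,N}$ and $n>\max(m,N)$.
Consider the morphism $\E_{/V\times A_n}\to\E'$ which classifies the sequence whose $n$-th term is the generic point of $A_n$ and whose other terms are $\star$.
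It pulls $r_N^*U_{m,N}$ back to the terminal object, and so it does the same to $U_m$.
By~\eqref{eq:Um}, the generic point of $A_n$ is merely equal to $\star$ over $V$.
In other words, $\pi_{n+1}(X,x)$ is trivial over $V$.

Thus, for $k=\max(m,N)+2$, the object $\Omega^k(X,x)$ is $\infty$-connected over $V$.
It is also hypercomplete there, since $X$ is.
Therefore it is contractible over $V$.
\end{proof}

\begin{remark}
Suppose that a type is built from parameters by operations which inverse image functors preserve, under assumptions which they also preserve.
An example is $\FG A$, under the assumption that $A$ is an $n$-type.
If HoTT proves that this type is $\infty$-truncated, then Theorem~\ref{thm:general} shows that it is locally truncated in every topos, for all admissible values of the parameters.
\end{remark}

\subsection{A model with the axiom of choice}

Under countable choice, every sequence $t$ is merely equal to the constant one, and $D_t$ is contractible.
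To obtain a classical model, we have to keep the object $D_t$ while forgetting the sequence from which it was built.
The following construction does this for all pointed $\infty$-connected objects at once.

\begin{definition}
For a topos $\E$, let $\E^c$ be the $\infty$-category of triples $(K,Y,u)$, where $K$ is a space, $Y$ is an object of $\E$, and $u:\Delta K\to Y$ is an $\infty$-connected map.
A morphism consists of maps $K\to K'$ and $Y\to Y'$ and a homotopy filling the resulting square.
\end{definition}

\begin{lemma}\label{lem:classical}
The $\infty$-category $\E^c$ is a topos, with the following properties.
\begin{enumerate}
\item A map is $n$-connected if and only if both of its components are.
\item We have $\Gamma(K,Y,u)\simeq K$, and $\Gamma$ is an inverse image functor.
The constant object functor is $\Delta^cK=(K,\Delta K,\id)$, and it is fully faithful.
\item Every truncated object is constant.
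\item A proposition in context $A$ holds if it holds at every global point of $A$.
\item The axiom of choice and excluded middle hold.
\end{enumerate}
\end{lemma}
\begin{proof}
A map of $\E$ is $\infty$-connected exactly if it becomes invertible in $\E^\wedge$.
Hence $\E^c$ is the limit of the diagram
\[
 \Spc\xrightarrow{\ \Delta\ }\E\xleftarrow{\ \mathrm{dom}\ }\Fun([1],\E)\longrightarrow\Fun([1],\E^\wedge)\xleftarrow{\ \mathrm{const}\ }\E^\wedge .
\]
All four arrows are inverse image functors.
By~\cite[Prop~6.3.2.3]{HTT}, the limit of such a diagram is a topos, and its projections are inverse image functors.
The projection $\E^c\to\Spc\times\E$ is conservative, which gives~(1).
A morphism $(K',\Delta K',\id)\to(K,Y,u)$ is the same as a map $K'\to K$, which gives~(2).

For $A=(K,Y,u)$, the counit $\Delta^cK\to A$ has components $\id$ and $u$, so it is $\infty$-connected.
If $A$ is $n$-truncated, then so are $K$ and $\Delta^cK$, and the counit is an equivalence.
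This is~(3).
In general, the counit is surjective, so the global points of $A$ cover $A$.
This is~(4).

By~(4), we only need to check choice for a global $0$-truncated object $I$ and a surjection $Y\to I$.
By~(3), $I$ is a coproduct of copies of $\unitt$.
The functor $\Gamma$ preserves surjections by~(2), so the fibre of $Y$ over each copy has a global point.
Choosing one for each copy gives a section.
Excluded middle follows from choice.
\end{proof}

Our model is $\M=\Spc[\Sn1]^c$.

\begin{lemma}\label{lem:constant}
For a space $K$, the object $\Delta^cK$ of $\M$ is $\infty$-truncated if and only if every component of $K$ is truncated.
In this case, $\Delta^cK$ is locally truncated.
\end{lemma}
\begin{proof}
If every component is truncated, then $\Delta^cK$ is a coproduct of truncated objects.
So it is locally truncated, and hence $\infty$-truncated.

Conversely, assume that $\Delta^cK$ is $\infty$-truncated, and let $x\in K$.
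For each $n$, choose a pointed map $a_n:\Sn n\to\Omega(K,x)$ which is not null, unless $\pi_{n+1}(K,x)$ is trivial.
In $\Spc[\Sn1]$, we have the pointed map $g_{t,a}:D_t\to\Delta K$.
The base point $\unitt\to D_t$ is an $\infty$-connected map by Lemma~\ref{lem:Dconn}.
Therefore $D=(\unitt,D_t,\inc_0(\star))$ is an object of $\M$, and it is $\infty$-connected by Lemma~\ref{lem:classical}(1).
The pair $(x,g_{t,a})$ is a morphism $D\to\Delta^cK$.
By assumption, it factors through the terminal object, and so $g_{t,a}$ is constant.

We apply Proposition~\ref{prop:key} with $\E=\Spc$.
One of the spaces $W_m$ is nonempty, so $a_n$ is null for all $n>m$.
By the choice of the $a_n$, the component of $x$ is an $(m+1)$-type.
\end{proof}

This allows us to prove the main result.

\mainthm*
\begin{proof}
The classical axioms hold in $\M$ by Lemma~\ref{lem:classical}(5).
The statement about cell complexes is a family of propositions, so by Lemma~\ref{lem:classical}(4), it suffices to consider a globally given cell complex $X$.
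Its sets of cells are constant by Lemma~\ref{lem:classical}(3).
The functor $\Delta^c$ is fully faithful and preserves colimits and finite products.
By induction, all attaching maps and all skeleta therefore lie in its image, and so does $X$.
The claim now follows from Lemmas~\ref{lem:constant} and~\ref{lem:loctrunc}.

By Serre's theorem~\cite{serre}, the space $\Sn n$ has infinitely many nontrivial homotopy groups if $n\geq2$.
By Lemma~\ref{lem:constant}, the proposition that $\Sn n$ is $\infty$-truncated has no global point in $\M$.
By Lemma~\ref{lem:classical}(4), it is empty.
\end{proof}

We add two further results which are now easy to obtain.

\begin{corollary}\label{cor:free}
In $\M$, the free higher group $\FG A$ on a cell complex $A$ is $\infty$-truncated if and only if it is a set.
In particular, $\FG{\Sn1}$ is not $\infty$-truncated.
\end{corollary}
\begin{proof}
As above, we may assume that $A$ is constant on a space, which we also call $A$.
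Then $\FG A$ is constant on the loop space of
\[
 W=\Susp(A+\unitt)\simeq\bigvee_C\,(\Sn1\vee\Susp C),
\]
where $C$ ranges over the components of $A$.
If every $\Susp C$ is contractible, then $W$ is a wedge of circles and $\FG A$ is a set.

Otherwise, some $C$ has nonzero reduced homology over some field.
The space $\Sn1\vee\Susp C$ is a retract of $W$, and its universal cover retracts onto $\Susp C\vee\Susp C$.
By the Hilton--Milnor theorem~\cite[Sec~XI.6]{whitehead}, $\Omega(\Susp C\vee\Susp C)$ has $\Omega\Susp(C^{\wedge k})$ as a retract for every $k\geq1$.
The space $\Susp(C^{\wedge k})$ is $k$-connected, and by the K\"unneth theorem it is not contractible.
So $W$ has infinitely many nontrivial homotopy groups, and $\FG A$ is not $\infty$-truncated by Lemma~\ref{lem:constant}.
\end{proof}

A limit of truncated types is $\infty$-truncated.
Thus, choice does not suffice to prove that $\Sn2$ is the limit of its truncations.
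In a topos, choice and Whitehead's principle together do suffice~\cite{AB}.
A variant of our infinite product, in the spirit of an example of Morel and Voevodsky~\cite[Sec~2.1]{MV}, shows that Whitehead's principle alone does not.

\begin{proposition}\label{prop:postnikov}
In $\Spc[\Sn1]^\wedge$, where Whitehead's principle holds, no sphere $\Sn d$ with $d\geq2$ is the limit of its truncations.
\end{proposition}
\begin{proof}
Let $L$ be the space $\Omega\Sn d$, and let $P=\lim_n\Delta\trunc nL$ in $\Spc[\Sn1]$.
If the claim fails for $d$, then $\Delta L\to P$ is $\infty$-connected.
Let $s:\Spc\to\Spc[\Sn1]$ classify the sequence $(\base,\base,\ldots)$.
Then $s^*P\simeq L$ is connected.
On the other hand, \eqref{eq:approx} and~\eqref{eq:levels} give
\[
 s^*P\simeq\colim_NQ_N,\qquad Q_N=\lim_n\,\colim_{m\geq N}\,\Map(\T^{m-N},\trunc nL).
\]
Here, the torus has coordinates $t_N,\ldots,t_{m-1}$, and $Q_N\to Q_{N+1}$ sets $t_N$ to $\base$.

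For $k\geq1$, choose $a_k\in\pi_k(L)$ nonzero whenever possible, and put $c_k=a_k(t_k\wedge\cdots\wedge t_{2k-1})$.
Since $c_k$ is null in $\trunc nL$ for $k>n$, the products $c_1\cdots c_n$ form a compatible sequence of components of the tower defining $Q_0$.
This sequence comes from a point $y\in Q_0$.
Given $N\geq1$, Serre's theorem provides a least $k\geq N$ with $a_k\neq0$.
Setting $t_0,\ldots,t_{N-1}$ to $\base$ makes $c_1,\ldots,c_{N-1}$ trivial.
So the image of $y$ in $Q_N$ is given at level $n=k$ by $c_k$, which is not null by Lemma~\ref{lem:collapse}.
Thus $y$ never enters the base component, and $s^*P$ is not connected.
\end{proof}

\section{A Complex of Sets with Trivial Homotopy Groups}\label{sec:sets}

For a fixed $d$, a $d$-dimensional semisimplicial set is a finite list of sets with face maps.
Its realisation is an iterated pushout, or equivalently a non-recursive higher inductive type with $d+1$ constructors.
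For $d=1$, the realisation is a $1$-type by W\"arn's theorem~\cite{warn}, so it is contractible as soon as it is $\infty$-connected.

To prove Theorem~\ref{thm:sets}, we modify $D_t$ in two ways.
We use spheres of one fixed dimension, and we describe the parameters by simplices instead of points.
The first change needs an input from $K$-theory.

Let $B=\mathbb{RP}^2$ and $S=\Sn3$, so that $B\wedge S\simeq\Sn4\cup_2e^5$.
The suspended Hopf map $\eta:\Sn4\to\Sn3$ has order two, and so it extends to $B\wedge S$.
Let $u:B\times S\to S$ be the collapse map followed by such an extension.
Define $u_N:B^N\times S\to S$ by $u_0=\id$ and $u_{N+1}=u\circ(\id_B\times u_N)$.

\begin{lemma}\label{lem:ktheory}
None of the maps $u_N$ is null-homotopic.
\end{lemma}
\begin{proof}
The complex $e$-invariant of $\eta$ is $1/2$.
By Adams~\cite[Secs~7 and~12]{adams}, this means that the extension of $\eta$ induces a surjection $\Z\cong\widetilde K^1(S)\to\widetilde K^1(B\wedge S)\cong\Z/2$.
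We pass to complex $K$-theory modulo~$2$.
This is a multiplicative theory~\cite{AT} whose coefficients form a graded field, so external products of nonzero classes on finite complexes are nonzero.
If $\beta$ is the reduced generator for $S$, then $u^*\beta=\lambda\times\beta$ for a nonzero class $\lambda$ on $B$.
Hence $u_{N+1}^*\beta=\lambda\times u_N^*\beta$, and all these classes are nonzero by induction.
\end{proof}

\setthm*
\begin{proof}
Fix finite triangulations of $B$ and $S$, and let $J$ be the poset of nonempty closed simplices of $B$, ordered by inclusion.
We work in $\Spc[J]$.

Triangulate $B\times S$ so that $\sigma\times S$ is a subcomplex for every $\sigma\in J$.
After subdividing, we may assume that the projection to $S$ and the map $u$ have simplicial approximations $v$ and $w$.
Gluing the simplicial mapping cylinders of
\[
 S\xleftarrow{\ v\ }B\times S\xrightarrow{\ w\ }S\xleftarrow{\ v\ }B\times S\xrightarrow{\ w\ }\cdots
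\]
gives a countable simplicial complex $Z$ of dimension~$6$.
We order its vertices and regard it as a semisimplicial set.
For $\sigma=(\sigma_0,\ldots,\sigma_{N-1})\in J^N$, let $Y^N(\sigma)\subseteq Z$ be the subcomplex formed by the cylinders of
\begin{equation}\label{eq:zigzag}
 S\leftarrow\sigma_0\times S\to S\leftarrow\cdots\to S\leftarrow\sigma_{N-1}\times S\to S .
\end{equation}
This defines a semisimplicial set $Y^N$ in $\Fun(J^N,\Spc)$.
Let $Y$ be the increasing union of the $r_N^*Y^N$ inside $\Delta Z$.
It has dimension~$6$, and its sets of simplices are subobjects of $\N$.

We compute the realisation $|Y|$.
The diagram $\sigma\mapsto\sigma_n$ has contractible values, so its inclusion into the constant diagram $B$ defines a global point $t_n$ of $\Delta B$.
Realisation commutes with inverse image functors and with sequential colimits, and $|Y^N(\sigma)|$ is the homotopy colimit of~\eqref{eq:zigzag}, naturally in $\sigma$.
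The fixed homotopies from $v$ to the projection and from $w$ to $u$ now give
\[
 |Y|\simeq\colim\Big(S\xrightarrow{u(t_0,-)}S\xrightarrow{u(t_1,-)}S\longrightarrow\cdots\Big).
\]
These maps are pointed.
Each of them is merely null, since $B$ is connected and $u(\star,-)$ is constant.
Homotopy groups commute with sequential colimits, so $|Y|$ is $\infty$-connected.

Suppose that $|Y|$ is contractible.
Then the inclusion of the first copy of $S$ is null.
Since $S$ is a finite complex, $\Map(S,-)$ preserves filtered colimits in $\Spc[J]$ by Lemma~\ref{lem:finite}.
Hence the composite of the first $N$ maps of the sequence is null for some $N$.
The same lemma gives
\[
 \Map_{\Spc[J]}(S,S)\simeq\colim_m\Map_\Spc(|J|^m\times S,S).
\]
The space $B$ is the homotopy colimit of its closed simplices, and under the resulting equivalence $|J|\simeq B$, the point $t_n$ is the $n$-th coordinate.
Our composite therefore corresponds to $u_N$, with the coordinates listed in reverse order.
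So $u_N$ becomes null after composition with a projection $B^m\times S\to B^N\times S$.
This projection has a section, which contradicts Lemma~\ref{lem:ktheory}.
\end{proof}

All truncations of $|Y|$ are sets, but $|Y|$ itself is not, since an $\infty$-connected set is contractible.
The proof also shows that HoTT cannot prove the following innocent-looking statement: the colimit of a sequence of maps $\Sn3\to\Sn3$ of degree zero is contractible.

\section{Conclusions}\label{sec:conclusions}

We have shown that the spheres of dimension at least two cannot be proved to be $\infty$-truncated, and that local truncatedness is the only reason for hypercompleteness which survives every change of topos.
The independence that Kraus and Altenkirch suspected does not occur for free higher groups on sets, by W\"arn's theorem.
By Theorem~\ref{thm:sets}, however, the passage from all truncations to the type itself can fail for other finite-dimensional types described by sets.
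The cause is not the difficulty of expressing infinite towers of coherences: our models are Grothendieck toposes, in which all such towers have limits.

Toposes that are not hypercomplete have been known for a long time.
Examples include the site of Dugger, Hollander and Isaksen~\cite[App~A]{DHI} and sheaves on the Hilbert cube~\cite[Sec~6.5.4]{HTT}.
Using an infinite product to obtain cohomology in unbounded degrees is familiar from the latter and from~\cite{MV}, and Anel and Barton~\cite{AB} relate such behaviour to failures of countable choice.
Hypercompleteness of constant objects appears as a hypothesis in work of Haine, Porta and Teyssier~\cite[Lem~2.4.7]{HPT}.

The closest precursors of our result on spheres come from shape and dimension theory.
The examples of Taylor~\cite{taylor} and Dranishnikov~\cite{dranishnikov} rest on essential maps from compacta to spheres which cohomology cannot detect.
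They can be used to see that some constant sheaves of spheres are not hypercomplete, although we do not know of a place where this is recorded.
Our use of $K$-theory in Lemma~\ref{lem:ktheory} follows this tradition.
The argument of Section~\ref{sec:models} is of a different kind.
It needs to know only that infinitely many homotopy groups are nontrivial, and this is why it yields a complete characterisation.

The topos $\E^c$ is a full subcategory of the Artin gluing of $\E$ along global sections.
It is related to Hoyois' topos of families of pointed $\infty$-connected objects~\cite{hoyois}, which also has only classical truncated objects.
Such a family amounts to a triple $(K,Y,u)$ together with a retraction of $u$.
The retractions make all constant objects hypercomplete, so dropping them is essential for Theorem~\ref{thm:main}.

Several questions remain.
We have not tried to minimise the dimension in Theorem~\ref{thm:sets}.
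We do not know whether $\infty$-truncatedness of $\Sn2$, taken as an axiom, implies that of all spheres.
Finally, Theorem~\ref{thm:general} is a statement about models.
It would be interesting to have a syntactic counterpart, which turns a proof in HoTT that a type built from pushouts and identity types is $\infty$-truncated into a proof in HoTT that it is locally truncated.

\begin{thebibliography}{99}

\bibitem{adams}
J.~F. Adams.
On the groups $J(X)$, IV.
\emph{Topology}, 5:21--71, 1966.

\bibitem{AB}
M.~Anel and R.~Barton.
Choice axioms and Postnikov completeness.
arXiv:2403.19772, 2024.

\bibitem{AT}
S.~Araki and H.~Toda.
Multiplicative structures in mod $q$ cohomology theories, I and II.
\emph{Osaka J. Math.}, 2:71--115, 1965, and 3:81--120, 1966.

\bibitem{dranishnikov}
A.~N. Dranishnikov.
On a problem of P.~S. Aleksandrov.
\emph{Mat. Sb.}, 135(177):551--557, 1988.

\bibitem{DHI}
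D.~Dugger, S.~Hollander, and D.~C. Isaksen.
Hypercovers and simplicial presheaves.
\emph{Math. Proc. Cambridge Philos. Soc.}, 136:9--51, 2004.

\bibitem{GM}
B.~Gray and C.~A. McGibbon.
Universal phantom maps.
\emph{Topology}, 32:371--394, 1993.

\bibitem{HPT}
P.~J. Haine, M.~Porta, and J.-B. Teyssier.
Exodromy beyond conicality.
arXiv:2401.12825, 2024.

\bibitem{open}
Homotopy Type Theory wiki.
Open problems.
Archived revisions at \url{https://ncatlab.org/homotopytypetheory}.

\bibitem{hoyois}
M.~Hoyois.
Topoi of parametrized objects.
\emph{Theory Appl. Categ.}, 34, 2019. arXiv:1611.02267.

\bibitem{KA}
N.~Kraus and T.~Altenkirch.
Free higher groups in homotopy type theory.
In \emph{Proceedings of LICS}, 2018.

\bibitem{LS}
P.~L. Lumsdaine and M.~Shulman.
Semantics of higher inductive types.
\emph{Math. Proc. Cambridge Philos. Soc.}, 169:159--208, 2020.

\bibitem{HTT}
J.~Lurie.
\emph{Higher Topos Theory}.
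Princeton University Press, 2009.

\bibitem{MV}
F.~Morel and V.~Voevodsky.
$\mathbb A^1$-homotopy theory of schemes.
\emph{Publ. Math. IH\'ES}, 90:45--143, 1999.

\bibitem{serre}
J.-P. Serre.
Cohomologie modulo 2 des complexes d'Eilenberg--MacLane.
\emph{Comment. Math. Helv.}, 27:198--232, 1953.

\bibitem{shulman}
M.~Shulman.
All $(\infty,1)$-toposes have strict univalent universes.
arXiv:1904.07004, 2019.

\bibitem{SDR}
K.~Sojakova, F.~van Doorn, and E.~Rijke.
Sequential colimits in homotopy type theory.
In \emph{Proceedings of LICS}, 2020.

\bibitem{taylor}
J.~L. Taylor.
A counterexample in shape theory.
\emph{Bull. Amer. Math. Soc.}, 81:629--632, 1975.

\bibitem{hott-book}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\bibitem{warn}
D.~W\"arn.
Path spaces of pushouts.
arXiv:2402.12339, 2024.

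\bibitem{whitehead}
G.~W. Whitehead.
\emph{Elements of Homotopy Theory}.
Springer, 1978.

\end{thebibliography}

\end{document}
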